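\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm0}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\res}{res}
\numberwithin{equation}{section}

\title[Orbifold pencils from Albanese maps]{Orbifold pencils from Albanese maps of cyclic covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal Bartolo, Cogolludo-Agust\'{\i}n and Libgober showed that a plane curve lies in an orbifold pencil when a cyclic cover branched along it has one-dimensional image in a Jacobian attached to one of its singularities. We give a short proof, which averages the Albanese map over the covering group and then compares two genera. An example shows that their assertion about the character needs a correction if the covering group is allowed to act unfaithfully on the Jacobian. The corrected assertion is proved as well.
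\end{abstract}

\maketitle

\section*{Introduction}

Multiple fibers of a pencil containing a plane curve $C$ leave a trace in the fundamental group of $X_C:=\PP^2\setminus C$. If $C$ is given by $f^2+g^3=0$, for instance, then the cover $z^6=f^2+g^3$ maps to the elliptic curve $u^2+v^3=1$, and the character which defines the cover is pulled back from the orbifold $\PP^1_{2,3,6}$. The converse problem is to recover a pencil from a character.

Kulikov~\cite{Ku} treated this problem for irreducible curves of Albanese dimension one. Cogolludo-Agust\'{\i}n and Libgober~\cite{CL} solved it for curves with nodes and cusps by means of equivariant maps to an elliptic curve. They also introduced local Albanese varieties, which were studied further in~\cite{Li13}. For arbitrary singularities a sufficient condition was found by Artal Bartolo, Cogolludo-Agust\'{\i}n and Libgober~\cite{ACL}. This note gives a simpler proof of their theorem.

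Throughout, $\chi$ is a character of $\pi_1(X_C)$ of finite order $N$, nontrivial on the meridian of every component of $C$, with $H^1(X_C,\chi)\ne0$. We put $G=\im\chi$ and let $V$ be a smooth projective model of the $G$-cover of $\PP^2$ defined by $\chi$. For $P\in C$, let $B_P$ be a Milnor ball and $\chi_P$ the restriction of $\chi$ to $\pi_1(B_P\setminus C)$. The first statement selects the singular point to be used.

\begin{thm0}[{\cite[Theorem~1]{ACL}}]\label{point}
For some singular point $P$ of $C$ the restriction map
\begin{equation*}\label{T1}\tag{T1}
H^1(X_C,\chi)\longrightarrow H^1(B_P\setminus C,\chi_P)
\end{equation*}
is nonzero.
\end{thm0}

Near $P$ the cover has an equation $z^N=f_P(x,y)$. The local Albanese variety $\Alb_P$ is the product of the Jacobians of the exceptional curves in a resolution of this germ, and it maps equivariantly to $\Alb(V)$. We write $\pi_1^{\orb}(D,G)$ for the fundamental group of the global quotient of a curve $D$ by $G$. These notions are recalled in Section~\ref{prelim}. The main theorem is the following.

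\begin{thm0}[{cf.~\cite[Theorem~4]{ACL}}]\label{main}
Let $P$ be a singular point for which \eqref{T1} is nonzero.
\begin{enumerate}
\item Let $J_\chi$ be an isogeny component of $\Alb_P$ such that
\begin{enumerate}
\item $J_\chi$ is $G$-invariant and $J_\chi\to\Alb(V)$ has finite kernel;
\item $J_\chi=\Jac(D)$ with $D=\cD/\Delta$, where $\cD$ is a $G$-invariant exceptional curve of positive genus over $P$ and $\Delta$ is a subgroup of $G$.
\end{enumerate}
Let $\alb_{\chi,D}\colon V\to J_\chi$ be the Albanese map followed by a projection onto the equivariant factor $J_\chi$. If its image is a curve, then there is a $G$-equivariant pencil $\Phi\colon V\to D$. It induces an orbifold pencil
\begin{equation*}\tag{T2}
\phi\colon X_C\longrightarrow D/G=D/(G/\Delta),
\end{equation*}
and $\chi$ is the pull-back of a character of $\pi_1^{\orb}(D,G)$.
\item If $\Alb_P$ is simple, then $J_\chi=\Alb_P$ satisfies {\rm(a)} and {\rm(b)}, and $\chi$ occurs in $H^1(J_\chi,\CC)$.
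\item In {\rm(1)}, $\chi^{|\Delta|}$ is the pull-back of a character of $\pi_1^{\orb}(D,G/\Delta)$. If $\chi$ occurs in $H^1(J_\chi,\CC)$, then $G$ acts faithfully on $D$, so $\Delta$ is trivial and $\chi$ itself is such a pull-back.
\end{enumerate}
\end{thm0}

This differs from the printed statement in one respect. In \cite{ACL} the character $\chi$ is said to come from the quotient of $D$ by $G/\Delta$. The comment following the theorem there takes (a) to entail that $\chi$ occurs in the tangent space of $J_\chi$. With that understanding, part (3) gives exactly the printed conclusion. Without it, the printed clause about $\chi$ is false (Example~\ref{A8}), and one has to keep the group $G$, as in (1), or pass to $\chi^{|\Delta|}$, as in (3). The pencils themselves exist for every $\Delta$.

The only earlier proof we know is the original one. It uses the divisibility theorem for Alexander polynomials~\cite{Li82}, Jung's resolution, A'Campo's formula, the decomposition results of~\cite{Li13} and Torelli's theorem. We keep its central observation, that $\cD$ dominates the image of $\alb_{\chi,D}$, but need none of these tools. Averaging makes the map to $J_\chi$ equivariant. Its image is then dominated by $D$ and generates $\Jac(D)$, so it has the same genus as $D$. In genus at least two the Riemann--Hurwitz formula identifies the two curves, and in genus one $D$ is its own Jacobian. The averaging is the standard argument that $|G|$ annihilates the cohomology of $G$; for its use with Albanese maps see~\cite[\S2.2]{Sal}. Theorem~\ref{point} is proved by the classical positivity argument for one-forms vanishing on an ample divisor (cf.~\cite{Ra}).

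Section~\ref{prelim} contains the definitions and one lemma, which is not needed for Theorem~\ref{main}(1). The theorems are proved in Section~\ref{proofs}, and the example is in Section~\ref{example}.

\section{Preliminaries}\label{prelim}

\subsection{Cyclic covers}
Cohomology has complex coefficients. We also write $\chi$ for the inclusion $G\subset\CC^*$, and a subscript $\chi$ on a cohomology group denotes the $\chi$-eigenspace.

Let $\tX\to X_C$ be the unramified cover defined by $\chi$. The normalization of $\PP^2$ in $\tX$ is smooth except over singular points of $C$. We take for $V$ a $G$-equivariant resolution of these singularities with smooth exceptional curves. This is no restriction, since morphisms to abelian varieties and to curves of positive genus do not depend on the smooth model. Let $\pi\colon V\to\PP^2$ be the projection. Then $\pi^{-1}(X_C)=\tX$, and \eqref{T1} is the restriction
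\[
H^1(\tX)_\chi\longrightarrow H^1\bigl(\tX\cap\pi^{-1}(B_P)\bigr)_\chi .
\]
As $\chi$ ramifies along every component of $C$, each non-exceptional component of $\pi^{-1}(C)$ is fixed pointwise by some $\tau\ne1$ in $G$. In particular it is smooth.

A class $u\in H^1(V)$ is represented by a unique form $\alpha+\bar\beta$ with $\alpha,\beta$ holomorphic. For a smooth curve $E\subset V$, the same uniqueness on $E$ gives
\begin{equation}\label{hodge}
u|_E=0\quad\Longleftrightarrow\quad \alpha|_E=\beta|_E=0 .
\end{equation}
The first part of the next lemma is well known (cf.~\cite{Li82,Sak}).

\begin{lemma}\label{lem}
Restriction identifies $H^1(V)_\chi$ with $H^1(X_C,\chi)$. A class $u\in H^1(V)_\chi$ lies in the kernel of \eqref{T1} if and only if $u|_E=0$ for every exceptional curve $E$ over $P$.
\end{lemma}

\begin{proof}
By duality, the exact sequence of the pair $(V,\tX)$ reads
\[
0\to H^1(V)\to H^1(\tX)\xrightarrow{\ \res\ }\bigoplus_{E\subset\pi^{-1}(C)}\CC\cdot E\to H^2(V),
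\]
where the last map takes a divisor to its class. Let $u\in H^1(\tX)_\chi$. If $E$ is fixed by $\tau\neq1$, its coefficient $r$ in $\res u$ satisfies $r=\chi(\tau)r$, so $r=0$. Thus $\res u$ is a combination of exceptional curves whose class is zero. The intersection matrix of the exceptional curves of a resolution is negative definite~\cite{Mu}. Hence $\res u=0$, which proves the first assertion.

The manifold $\pi^{-1}(B_P)$ deformation retracts onto $\pi^{-1}(P)$, and restriction to the complement of a divisor is injective on $H^1$. So $u$ is in the kernel of \eqref{T1} if and only if it vanishes on $\pi^{-1}(P)$. In that case it vanishes on each component. Conversely, if it vanishes on each component, then so does the form $\alpha+\bar\beta$, by \eqref{hodge}. This form then has integral zero along every loop in $\pi^{-1}(P)$.
\end{proof}

\subsection{Local Albanese varieties}\label{local}
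In the equation $z^N=f_P(x,y)$ the branches of $C$ carry the multiplicities prescribed by $\chi$, so $f_P$ need not be reduced. The manifold $\pi^{-1}(B_P)$ is a resolution of this germ. As in \cite[\S1.2]{ACL} for possibly non-reduced germs, we put
\[
\Alb_P=\prod_{E\subset\pi^{-1}(P)}\Jac(E).
\]
Only curves of positive genus contribute, and these are the same on every resolution. The inclusions $E\subset V$ induce the equivariant map $\Alb_P\to\Alb(V)$.

In Theorem~\ref{main}(1), let $\sigma\colon\cD\to D$ be the quotient map and $\iota\colon\cD\to V$ the inclusion. Then $J_\chi$ is an isogeny component of $\Alb_P$ through $\sigma^*$, and the map in (a) is $j=\iota_*\sigma^*$. A \emph{projection onto the equivariant factor} $J_\chi$ is a $G$-equivariant homomorphism $p\colon\Alb(V)\to J_\chi$ such that $pj$ is an isogeny. One exists by (a): Poincar\'e reducibility gives $p_0$ with $p_0j$ a positive integer, and we may take $p=\sum_{\tau\in G}\tau p_0\tau^{-1}$. The theorem holds for any choice of $p$.

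\begin{remark}
For reduced $f_P$ there is also a local Albanese variety defined by the weight one part of the cohomology of the Milnor fiber. Part (2) holds equally if that variety is assumed simple. Indeed, by Steenbrink's construction~\cite{St} it is isogenous to the above product formed for $z^e=f_P$, with $e$ a sufficiently divisible multiple of $N$. The map $z\mapsto z^{e/N}$ makes $\Alb_P$ a quotient of this product, and $\Alb_P\ne0$ by Lemma~\ref{lem}. So if the former variety is simple, the two are isogenous. This comparison is not used below.
\end{remark}

\subsection{Orbifold pencils}\label{orbifold}
Let a finite group $H$ act on a smooth curve $D$. The \emph{index} of $b\in D/H$ is the ramification index of $D\to D/H$ over $b$. A nonconstant morphism $\phi\colon X_C\to D/H$ is an \emph{orbifold pencil} if, for each $b$, the index of $b$ divides all multiplicities of the divisor $\phi^*b$.

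If $H$ acts on a connected manifold $M$ with base point $m$, then $\pi_1^{\orb}(M,H)$ is the group of pairs $(\tau,\gamma)$, where $\tau\in H$ and $\gamma$ is a homotopy class of paths from $m$ to $\tau m$. The product is $(\tau,\gamma)(\tau',\gamma')=(\tau\tau',\gamma\cdot\tau\gamma')$; see~\cite{Rh}. For a faithful action on a curve this is the usual orbifold fundamental group of the quotient. For a free action it is $\pi_1(M/H)$. In particular $\pi_1(X_C)=\pi_1^{\orb}(\tX,G)$, and $\chi$ is the character $(\tau,\gamma)\mapsto\tau$.

\section{Proof of Theorems \ref{point} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~{\rm\ref{point}}]
Suppose that $u=[\alpha+\bar\beta]\in H^1(V)_\chi$ is in the kernel of \eqref{T1} for every singular point. By Lemma~\ref{lem} it vanishes on all exceptional curves. It vanishes on any other component $E$ of $\pi^{-1}(C)$ as well, since $u|_E=\chi(\tau)u|_E$ for some $\tau\ne1$. Let $\kappa$ be a K\"ahler form on $\PP^2$ in the class of $C$. By \eqref{hodge},
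\[
0=\int_{\pi^*C}i\,\alpha\wedge\bar\alpha=\int_V i\,\alpha\wedge\bar\alpha\wedge\pi^*\kappa .
\]
The last integrand is nonnegative, and it is positive at the points of $\tX$ where $\alpha\neq0$. So $\alpha=0$, and likewise $\beta=0$. Since $H^1(V)_\chi=H^1(X_C,\chi)\ne0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
(1) Let $p$ be the given projection. Fix $x_0\in V$ and define
\[
F\colon V\to J_\chi,\qquad F(x)=p\Bigl(\sum_{\tau\in G}\int_{\tau x_0}^{x}\Bigr),
\]
where $\int_y^x$ denotes the point $\alb(x)-\alb(y)$ of $\Alb(V)$. The map $F$ is $G$-equivariant, because $G$ permutes the lower limits. It equals $N\cdot\alb_{\chi,D}$ up to a translation, so $F(V)$ is an irreducible curve whose differences generate $J_\chi$. Let $W$ be its normalization and $f\colon V\to W$ the equivariant lift of $F$. Since $\Jac(W)\to J_\chi$ is onto, the genera satisfy
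\[
g_W\ge g_D\ge1 .
\]

Suppose that $g_D\ge2$. The restriction $f|_{\cD}$ is not constant, because $p\iota_*\sigma^*$ is an isogeny. It is $\Delta$-invariant, because $\Delta$ acts trivially on $\Jac(D)$ and hence on $W$. It therefore induces a nonconstant equivariant map $h\colon D\to W$. By Riemann--Hurwitz,
\[
g_D-1\ \ge\ (\deg h)(g_W-1)\ \ge\ (\deg h)(g_D-1).
\]
So $h$ is an isomorphism, and we take $\Phi=h^{-1}\circ f$.

Suppose that $g_D=1$. If a generator of $G$ acted on $D$ as a translation, it would act trivially on $J_\chi$. Then $F$ would descend to a nonconstant rational map from $\PP^2$ to an elliptic curve, which is impossible. So the generator has a fixed point $o\in D$. The isomorphism $D\to J_\chi$, $x\mapsto[x-o]$, is equivariant, and under it we take $\Phi=F$.

In both cases $\Phi\colon V\to D$ is surjective and equivariant. Its restriction to $\tX$ descends to a morphism $\phi\colon X_C\to D/G$ with $\phi\circ\pi=q\circ\Phi$, where $q\colon D\to D/G$ is the quotient map. If $b$ has index $m$, then $\pi^*\phi^*b=\Phi^*q^*b$ is divisible by $m$ on $\tX$. As $\pi$ is unramified there, $\phi^*b$ is divisible by $m$. Thus $\phi$ is an orbifold pencil. The induced homomorphism is
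\[
\pi_1(X_C)=\pi_1^{\orb}(\tX,G)\longrightarrow\pi_1^{\orb}(D,G),\qquad(\tau,\gamma)\mapsto(\tau,\Phi\circ\gamma),
\]
and it pulls the character $(\tau,\gamma)\mapsto\tau$ back to $\chi$.

(2) By Lemma~\ref{lem} there are $u\in H^1(V)_\chi$ and an exceptional curve $\cD$ over $P$ with $u|_{\cD}\ne0$. So $\cD$ has positive genus and $\Jac(\cD)\to\Alb(V)$ is nonzero. If $\Alb_P$ is simple, then $\cD$ is the only curve of positive genus over $P$. Hence it is $G$-invariant and $\Alb_P=\Jac(\cD)$, which is (b) with $\Delta$ trivial. A nonzero homomorphism from a simple abelian variety has finite kernel, which is (a). The class $u|_{\cD}$ shows that $\chi$ occurs in $H^1(\cD)=H^1(J_\chi)$.

(3) The group $\Delta$ consists of the $|\Delta|$-th roots of unity. So $(\tau\Delta,\gamma)\mapsto\tau^{|\Delta|}$ is a well defined character of $\pi_1^{\orb}(D,G/\Delta)$, and its pull-back is $\chi^{|\Delta|}$. If the faithful character $\chi$ occurs in $H^1(J_\chi)=H^1(D)$, then no $\tau\ne1$ acts trivially on $D$.
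\end{proof}

\section{A curve with an $\mathbb{A}_8$-singularity}\label{example}

The following example shows that (a) and (b) alone do not allow $G$ to be replaced by $G/\Delta$ in the last clause of Theorem~\ref{main}(1).

\begin{example}\label{A8}
Let $C$ be the union of the curve $y^2=x^9$ and the line at infinity, and let $P$ be the origin. Let $\chi$ be the character of order $18$ defining the cover $z^{18}=y^2-x^9$. It ramifies along the two components with orders $18$ and $2$.

In the coordinates $s=x/z^2$, $t=y/z^9$ and $z$, the cover is $t^2=s^9+1$, and $\zeta\in G$ acts by
\[
(s,t,z)\mapsto(\zeta^{-2}s,\ \zeta^{-9}t,\ \zeta z).
\]
So $V$ is birational to $\cD\times\PP^1$, where $\cD$ is the curve $t^2=s^9+1$ of genus~$4$. The copy $z=0$ of $\cD$ is a $G$-invariant exceptional curve over $P$, and $\Jac(\cD)\to\Alb(V)$ is an isomorphism. The form $ds/t$ is multiplied by $\zeta^7$. Since the action on $H^1(\cD)$ is defined over $\QQ$, every faithful character of $G$ occurs in $H^1(\cD)=H^1(V)$. By Lemma~\ref{lem}, the map \eqref{T1} is nonzero.

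Let $\Delta$ be the subgroup of order $3$. Then $D=\cD/\Delta$ is the elliptic curve $t^2=r^3+1$, with $r=s^3$. Conditions (a) and (b) hold for $J_\chi=\Jac(D)$, and the image of $\alb_{\chi,D}$ is a curve. The quotient of $D$ by $G/\Delta$ is the orbifold $\PP^1_{2,3,6}$. Its fundamental group is generated by an element of order $2$ and an element of order $3$, so all its characters have order dividing~$6$. Hence $\chi$ is not the pull-back of any of them under any map.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACL}
E.~Artal Bartolo, J.~I. Cogolludo-Agust\'{\i}n and A.~Libgober, \emph{Albanese varieties of cyclic covers of the projective plane and orbifold pencils}, Nagoya Math. J. \textbf{227} (2017), 189--213. Statements are numbered as in arXiv:1702.07328.

\bibitem{CL}
J.~I. Cogolludo-Agust\'{\i}n and A.~Libgober, \emph{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, J. Reine Angew. Math. \textbf{697} (2014), 15--55.

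\bibitem{Ku}
Vik.~S. Kulikov, \emph{On plane algebraic curves of positive Albanese dimension}, Izv. Math. \textbf{59} (1995), 1173--1192.

\bibitem{Li82}
A.~Libgober, \emph{Alexander polynomial of plane algebraic curves and cyclic multiple planes}, Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem{Li13}
A.~Libgober, \emph{On Mordell--Weil groups of isotrivial abelian varieties over function fields}, Math. Ann. \textbf{357} (2013), 605--629.

\bibitem{Mu}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{Ra}
C.~P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem{Rh}
F.~Rhodes, \emph{On the fundamental group of a transformation group}, Proc. London Math. Soc. (3) \textbf{16} (1966), 635--650.

\bibitem{Sak}
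M.~Sakuma, \emph{Homology of abelian coverings of links and spatial graphs}, Canad. J. Math. \textbf{47} (1995), 201--224.

\bibitem{Sal}
S.~Salami, \emph{Equivariant homomorphisms and Mordell--Weil groups of twists of Albanese varieties of cyclic multiple planes}, arXiv:2611.19675 (2026).

\bibitem{St}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

\end{thebibliography}

\end{document}
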